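# Exact Sum-Rate Capacity of the Two-User IM/DD Interference Channel with Noisy Interference, and the Failure of Han–Kobayashi Coding Beyond It

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sum-rate capacity of the two-user intensity-modulation/direct-detection (IM/DD) interference channel exactly, at finite signal-to-noise ratio, in a regime of weak interference. Both peak and average intensity constraints are allowed. For the symmetric channel with cross gain $g$, peak intensity $\mathsf A$ and noise variance $\sigma^2$, treating interference as noise with finite constellations is optimal whenever $g(1+g\mathsf A/\sigma)^2$ is below a constant. This permits interference arbitrarily far above the noise, and the result extends to asymmetric channels. The condition is sharp up to the constant. When $g^3\mathsf A^2/\sigma^2$ is large and $g^2\mathsf A/\sigma$ is small, a DC-balanced line code beats the Han–Kobayashi scheme with arbitrary input distributions. It also beats every $n$-letter extension of that scheme with $n$ below a constant times $\sigma^2/(g^4\mathsf A^2)$.

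## I. Introduction

Optical wireless links that share a room or a chip interfere with each other. The basic model of this situation is the two-user intensity-modulation/direct-detection (IM/DD) interference channel (IC). Its noise is Gaussian, and its inputs are nonnegative and limited in peak and in mean [1].

Zhang and Chaaban [2] pointed out that no computable expression for the capacity of this channel was available. They derived inner bounds from treating interference as noise (TIN) and from the Han–Kobayashi (HK) scheme [3], and outer bounds in the manner of [4]. For the symmetric channel with $g=(\mathsf A/\sigma)^{\delta-1}$, they obtained the generalized degrees of freedom. In the weak interference regime $0<\delta<1/2$, they showed that TIN is asymptotically within about 1.12 bits of the sum-rate capacity. Further bounds for optical ICs appear in [5]. Bounds with a gap do not tell us what the capacity is, or whether TIN or HK achieves it.

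Under a second-moment constraint, TIN is exactly optimal in the noisy interference regime [6]–[8]. The proof uses a genie whose signal is useless when the inputs are Gaussian. It relies on joint Gaussianity, which bounded inputs do not provide. Optimality of TIN in other models is studied in [9], [10], and recently, as a question of local stability, in [11]. In the other direction, HK is strictly suboptimal for certain discrete ICs [12]. To our knowledge, no exact capacity result covers the IM/DD IC with weak interference on both links and an unbounded interference-to-noise ratio.

This paper proves two results.

1. TIN achieves the sum-rate capacity exactly when $g(1+g\mathsf A/\sigma)^2\le c$ (Theorem 1). At high signal-to-noise ratio (SNR), this covers every $\delta<1/3$.
2. For $1/3<\delta<1/2$ and high SNR, HK is strictly suboptimal, and so is each of its fixed multi-letter extensions (Theorems 2 and 3).

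The constants in the conditions are not evaluated, and only the sum-rate is treated.

The converse uses no genie. It shows that an encoder which introduces memory loses more than the other user can gain. The gain is bounded by comparing the two outputs that see the same input. The loss is bounded by showing that nearly optimal inputs satisfy a Poincaré inequality.

We use the telescoping identity of [13] and the $\chi^2$ criterion for less noisy channels [14]. The minimization of Fisher information on an interval is familiar from estimation of a bounded normal mean [15]. Lemma 2 is in the spirit of the HWI inequality [16] and of the entropy continuity bounds of [17]. The line code imitates, under a peak constraint, the power control that is useful in Gaussian ICs [18].

Sec. II gives the model and the analytic tools. Sec. III proves the capacity theorem. Sec. IV shows that its condition is sharp and gives the high-SNR behavior. Sec. V concludes.

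Logarithms are natural. We write $\mathsf h$, $\mathsf I$, $\mathsf D$ and $\chi^2$ for differential entropy, mutual information, relative entropy and $\chi^2$-divergence. The letter $Z$ denotes independent standard Gaussian noise, and $\gamma_t$ is the centered Gaussian density of variance $t$. We put

$$\mathsf J(p)=\int p\,|\nabla\log p|^2,\qquad \mathsf J(p\|q)=\int p\,\Big|\nabla\log\frac pq\Big|^2,\qquad \mathsf H(p,q)=\int(\sqrt p-\sqrt q)^2 .$$

The Poincaré constant $\mathsf P(p)$ is the least constant such that $\mathrm{Var}_p f\le \mathsf P(p)\,\mathbb E_p|\nabla f|^2$ for all $f$. Positive constants $c,C$ may change from line to line.

## II. Channel Model and Preliminaries

### A. The Two-User IM/DD Interference Channel

For $\{i,j\}=\{1,2\}$, receiver $i$ observes $h_{ii}X_i+h_{ji}X_j$ in Gaussian noise of variance $\sigma^2$. All gains are positive. Codeword symbols lie in $[0,\mathsf A]$, and their average over time and messages is at most $\alpha_i\mathsf A$, where $\alpha_i\in(0,1]$. The sum-rate capacity under vanishing average error probability is $\mathsf C_{\rm sum}$.

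Put

$$g_i=\frac{h_{ij}}{h_{ii}},\qquad B_i=\frac{h_{ij}\mathsf A}{\sigma},\qquad e_i=\alpha_iB_i,\qquad L=\log\frac1{g_1g_2}.$$

Multiply input $i$ by $h_{ij}/\sigma$ and output $i$ by $g_i/\sigma$. The channel becomes

$$Y_i=X_i+g_iT_j,\qquad T_j=X_j+Z_j,\qquad X_i\in[0,B_i], \tag{1}$$

with mean constraints $e_i$. We use this form from now on. For independent inputs of length $n$,

$$\mathsf I(X_1^n;Y_1^n)+\mathsf I(X_2^n;Y_2^n)=nL+\sum_{i=1}^2\big[\mathsf h(Y_i^n)-\mathsf h(T_i^n)\big]. \tag{2}$$

For $n=1$ and input laws $P_1,P_2$, denote the last sum by $F(P_1,P_2)$. Let $\Phi(e)$, with $e=(e_1,e_2)$, be the supremum of $\mathbb E\,F(P_{1|Q},P_{2|Q})$ over time-sharing variables $Q$ and conditionally independent inputs with $\mathbb EX_i\le e_i$. TIN achieves

$$\mathsf R_{\rm TIN}=L+\Phi(e)=\sup\big[\mathsf I(X_1;Y_1|Q)+\mathsf I(X_2;Y_2|Q)\big]. \tag{3}$$

**Definition 1.** Let $g=\max(g_1,g_2)$ and $B=1+\max(B_1,B_2)$. The IC is *$\rho$-regular* if $B\le\rho\,(1+\min(B_1,B_2))$ and $\alpha_1,\alpha_2\ge1/\rho$.

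The symmetric IC has $h_{11}=h_{22}=1$, $h_{12}=h_{21}=g$ and $\alpha_1=\alpha_2=\alpha$. It is always $(1/\alpha)$-regular.

### B. Preliminaries

We call a Gaussian convolution of a compactly supported law a *mixture*. Mixtures have Gaussian tails and scores of linear growth, which justifies the differentiations and integrations by parts below. For mixtures $p,q$, write $p_t=p*\gamma_t$ and $q_t=q*\gamma_t$. We use the standard facts

$$\frac{d}{dt}\mathsf h(p_t)=\frac12\mathsf J(p_t),\qquad \frac d{dt}\mathsf D(p_t\|q_t)=-\frac12\mathsf J(p_t\|q_t),\qquad \mathsf P(p_t)\le\mathsf P(p)+t. \tag{4}$$

The first identity also gives $\mathsf h(X+Z)\le\mathsf h(X)+\mathsf J(X)/2$ when $X$ has a continuous, compactly supported density. Since $\mathsf h(Y_i)\ge\mathsf h(X_i)$, such inputs satisfy

$$F(P_1,P_2)\ge-\tfrac12\mathsf J(P_1)-\tfrac12\mathsf J(P_2). \tag{5}$$

The *cosine density* on an interval of length $\ell$ is a translate of $(2/\ell)\cos^2(\pi x/\ell)$, $|x|\le\ell/2$. Its Fisher information is $4\pi^2/\ell^2$.

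If $p=\mu*\gamma_t$ with $\mu$ on $[0,b]$, direct differentiation gives

$$(\log p)''\ge-1/t,\qquad |p'(x)|/p(x)\ge \mathrm{dist}(x,[0,b])/t, \tag{6}$$

and $p$ decreases as $x$ moves away from $[0,b]$.

**Lemma 1.** *Let $p=\mu*\gamma_t$ with $\mu$ on $[0,b]$ and $1/4\le t\le2$, and let $I=[-2,b+2]$. Let $M(x)$ be $|\int_x^{b/2}1/p|$ times the $p$-mass of the half-line that starts at $x$ and points away from $b/2$. Then*

$$\mathsf P(p)\le4+4\sup_{x\in I}M(x).$$

*The mass of each component of $I^c$ is at most the value of $p$ at its endpoint. In particular, $\mathsf P(p)\le e^{CB^2}$ whenever $B\ge\max(1,b)$.*

*Proof.* Muckenhoupt's weighted Hardy inequality [19] states that $\mathbb E_p(f-f(b/2))^2\le4\sup_{\mathbb R}M\cdot\mathbb E_pf'^2$. For $x\le-2$, (6) gives $\int_{-\infty}^xp\le p(x)$ and $\int_x^{-2}1/p\le1/p(x)$. Hence $M(x)\le1+M(-2)$. The right tail is treated in the same way. The last claim follows from $p\ge e^{-CB^2}$ on $I$. ∎

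The next lemma bounds the effect of changing the noise, even in a way that depends on the input. After some extra smoothing, the effect is of order $\chi^2$ rather than $\sqrt{\chi^2}$.

**Lemma 2.** *Let $X,X_0$ be bounded random vectors. Let $N$ be independent of them and have a mixture law $\pi$. Let $N'$ have a mixture law $\pi_x$ given $X=x$. For $\tau>0$, put*

$$\varepsilon=\frac{2(\mathsf P(\pi)+\tau)}{\tau}\,\mathbb E\,\chi^2(\pi_X\|\pi).$$

*Then*

$$\mathsf D(X+N'\,\|\,X_0+N)\ge\mathsf D(X+N+\sqrt\tau Z\,\|\,X_0+N+\sqrt\tau Z)-\varepsilon, \tag{7}$$

$$\mathsf h(X+N')\le\mathsf h(X+N+\sqrt\tau Z)+\varepsilon. \tag{8}$$

*Proof.* For $0\le t\le\tau$, let $p_t$ and $q_t$ be the densities of $X+N+\sqrt tZ$ and $X_0+N+\sqrt tZ$. Put $\ell_t=\log(p_t/q_t)$, and let $D_*$ be the left side of (7). Data processing and the variational formula for relative entropy give

$$D_*\ge\mathbb E\,\ell_t(X+N'+\sqrt tZ).$$

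For each $x$, Cauchy–Schwarz, data processing for $\chi^2$, and the Poincaré inequality give

$$\Big|\int\ell_t(x+\cdot)\,\big((\pi_x-\pi)*\gamma_t\big)\Big|^2\le\chi^2(\pi_x\|\pi)\,(\mathsf P(\pi)+\tau)\int|\nabla\ell_t(x+\cdot)|^2\,(\pi*\gamma_t).$$

Averaging over $X$, we find that $y(t)=\mathsf D(p_t\|q_t)-D_*$ satisfies

$$y(t)\le\sqrt{\varepsilon\tau\,\mathsf J(p_t\|q_t)/2}=\sqrt{-\varepsilon\tau\,y'(t)}.$$

The function $y$ is nonincreasing. If $y(\tau)>0$, then $(1/y)'\ge1/(\varepsilon\tau)$ on $[0,\tau]$, so $y(\tau)\le\varepsilon$. This is (7). The same argument with $q_t\equiv1$, and $-\mathsf h$ in place of $\mathsf D$, gives (8). ∎

**Corollary 1.** *Let $X,W$ be independent bounded vectors in $\mathbb R^n$ with $|W-\mathbb EW|\le r\le1/4$, and let $0<v\le1/4$. Then, with an absolute constant $C$,*

$$\mathsf h(X+W+\sqrt vZ)\le\mathsf h(X+Z)+Cr^6.$$

*Proof.* Assume $\mathbb EW=0$. Let $N\sim\mathcal N(0,I/2)$. Let $N'$ be $W$ plus an independent centered Gaussian vector of covariance $I/2-\mathrm{Cov}(W)\succeq vI$. Then $\mathsf h(X+W+\sqrt vZ)\le\mathsf h(X+N')$. By (8) with $\tau=1/2$, it suffices to show that $\chi^2(N'\|N)\le Cr^6$.

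Let $U,U'$ be independent copies of $\sqrt2W$, with covariance $\Sigma$, and put $\Gamma=(I-\Sigma^2)^{-1}$. Gaussian integration gives

$$1+\chi^2(N'\|N)=(\det\Gamma)^{1/2}\,\mathbb Ee^{\Xi},\qquad \Xi=U^{\mathsf T}\Gamma U'-\tfrac12U^{\mathsf T}\Sigma\Gamma U-\tfrac12U'^{\mathsf T}\Sigma\Gamma U'.$$

Here $\mathrm{tr}\,\Sigma\le2r^2$ and $|\Xi|\le Cr^2$. Put $\theta=\mathrm{tr}\,\Sigma^2\le4r^4$. Up to errors $O(r^6)$ that are uniform in $n$,

$$(\det\Gamma)^{1/2}=1+\theta/2,\qquad \mathbb E\Xi=-\theta,\qquad \mathbb E\Xi^2=\theta.$$

The terms of order $\theta$ therefore cancel in the product. ∎

By Cramér's theorem, adding independent noise cannot turn bounded, nonconstant interference into Gaussian noise. So the usual degradation argument from $Y_i$ to $T_i$ is unavailable. The next lemma replaces it.

**Lemma 3.** *There are absolute constants $s,c>0$ with the following property. Let $B\ge1$ and $0<\omega\le c/B$. Let $\nu$ be the law of $W=W_0+vZ$, where $|W_0|\le\omega$ and $0\le v\le\omega$. Then all laws $\mu,\mu'$ on $[0,B]$ satisfy*

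$$\mathsf D(\mu'*\gamma_{1/2}\,\|\,\mu*\gamma_{1/2})\le\mathsf D(\mu'*\nu*\gamma_{2s}\,\|\,\mu*\nu*\gamma_{2s}).$$

*Proof.* After doubling all variables and renaming $B,\omega,s$, we must compare the noises $\gamma_2$ and $\pi=\nu*\gamma_s$. We take $s\le1/100$, and $c$ so small that $\omega^2\le s$. Recall that

$$\mathsf D(p'\|p)=\int_0^1(1-\theta)\int\frac{(p'-p)^2}{(1-\theta)p+\theta p'}\,d\theta.$$

It therefore suffices to prove the following for every law $\mu$ and every signed measure $\zeta$ of total mass zero on $[0,B]$:

$$\int\frac{(\zeta*\pi)^2}{\mu*\pi}=1\quad\Longrightarrow\quad \psi(2)\le1,\qquad\text{where }\ \psi(t)=\int\frac{(\zeta*\gamma_t)^2}{\mu*\gamma_t}. \tag{9}$$

*Step 1: a bound on the transform of $\zeta$.* Let $M_\zeta(z)=\int e^{zx}\zeta(dx)$ and $M_W(z)=\mathbb Ee^{zW}$. Both are entire, and $\log|M_W(z)|\le\omega|z|+\omega^2|z|^2/2$. The transform of $\zeta*\pi$ is $M_\zeta(z)M_W(z)e^{sz^2/2}$. Cauchy–Schwarz and the hypothesis of (9) give

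$$|M_\zeta(z)M_W(z)|\le\exp(2B|z|+3s|z|^2).$$

We use the minimum modulus theorem [20, Lecture 11] in the following form. If $f$ is entire and $f(0)=1$, then for every $R>0$ there is $r\in[R,2R]$ such that

$$\min_{|z|=r}\log|f|\ge-C\log\max_{|z|\le4eR}|f|.$$

Apply this to $M_W$, and then apply the maximum principle to $M_\zeta$. We get $|M_\zeta(z)|\le\exp(C_0B|z|+C_0s|z|^2)$ with $C_0$ absolute. Fix $s\le1/(100C_0)$. Then

$$|M_\zeta(z)|\le\exp(CB^2+|z|^2/50). \tag{10}$$

Put $t_0=1+s$. Fourier inversion along the line $\mathrm{Re}\,z=y/t_0$ gives $|\zeta*\gamma_{t_0}(y)|\le e^{CB^2-0.47y^2}$. Also $\mu*\gamma_{t_0}(y)\ge e^{-CB^2-0.6y^2}$. Hence, for $K\ge1$, the set $|y|>KB$ contributes at most $e^{CB^2-K^2B^2/4}$ to $\psi(t_0)$.

*Step 2: an almost positive deconvolution kernel.* For $|z|\le1/(4\omega)$ we have $|M_W(z)-1|\le1/2$. Thus $1/M_W(z)=\sum a_kz^k$ with real coefficients, $a_0=1$ and $|a_k|\le2(4\omega)^k$. Put $R=1/(40\omega)$ and $D=\lfloor R^2/100\rfloor$, and define

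$$a(z)=\sum_{k\le D}a_kz^k,\qquad \kappa(u)=\gamma_1(u)\sum_{k\le D}a_k\mathrm{He}_k(u).$$

Here $\mathrm{He}_k(u)=\mathbb E(u+\mathrm iZ)^k$ is the Hermite polynomial, so $|\mathrm{He}_k(u)|\le(|u|+\sqrt k)^k$. The transform of $\kappa$ is $a(z)e^{z^2/2}$, and $\int\kappa=1$.

For real $|u|\le R$,

$$\sum_{1\le k\le D}|a_k\mathrm{He}_k(u)|\le\sum_{k\ge1}2\cdot5^{-k}=\tfrac12,\qquad |M_W(\mathrm iu)\,a(\mathrm iu)-1|\le10^{-D}.$$

In particular, $\kappa>0$ on $[-R,R]$. For real $|u|>R$, both $|\kappa(u)|/\gamma_1(u)$ and $|a(\mathrm iu)|$ are at most $3(|u|/R)^D\le3e^{u^2/200}$.

Let $\kappa_-$ be the negative part of $\kappa$, and let $w=\pi*\kappa-\gamma_{t_0}$. The transform of $w$ is $(M_W(z)a(z)-1)e^{t_0z^2/2}$. For small $\omega$, the preceding bounds and (10) give

$$\|\kappa_-\|_1,\ \|\kappa_-\|_\infty,\ \|\mu*w\|_\infty\le\eta,\qquad\|\zeta*w\|_\infty\le e^{CB^2}\eta,$$

where $\eta=e^{-c'/\omega^2}$ and $c'>0$ is absolute.

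*Step 3: comparison.* By Cauchy–Schwarz,

$$(\zeta*\pi*\kappa)^2\le\Big(|\kappa|*\frac{(\zeta*\pi)^2}{\mu*\pi}\Big)\,\big(|\kappa|*\mu*\pi\big).$$

The first factor has integral at most $1+2\eta$. The second is at most $\mu*\gamma_{t_0}+3\eta$. On $|y|\le KB$ we have $\mu*\gamma_{t_0}\ge e^{-C_KB^2}$. Since $\zeta*\gamma_{t_0}=\zeta*\pi*\kappa-\zeta*w$, we obtain

$$\psi(t_0)\le1+\eta\,e^{C_KB^2}+e^{CB^2-K^2B^2/4}. \tag{11}$$

The function $f_t=(\zeta*\gamma_t)/(\mu*\gamma_t)$ has mean zero under $\mu*\gamma_t$. The heat equation and Lemma 1 give, for $t_0\le t\le2$,

$$\psi'(t)=-\int(\mu*\gamma_t)\,f_t'^{\,2}\le-e^{-C_1B^2}\psi(t).$$

Hence $\psi(2)\le\psi(t_0)/(1+\frac12e^{-C_1B^2})$.

Choose $K$ so that the last term of (11) is at most $\frac14e^{-C_1B^2}$. Then choose $c$ so that the middle term is too, which is possible because $\eta\le e^{-c'B^2/c^2}$. This proves (9). ∎

The last lemma describes the mixtures that nearly minimize Fisher information plus a linear cost.

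**Lemma 4.** *Fix $K\ge1$. Let $b$ be large enough in terms of $K$, and let $0\le\lambda\le K/b^3$. There are a density $p^\circ$ and a number $\Lambda$, with $|\Lambda|\le C/b^2$, such that*

$$\mathcal E(p)=\tfrac12\mathsf J(p)+\lambda\int xp(x)\,dx-\Lambda$$

*has the following properties. The constant $C$ depends only on $K$.*

1. *Some continuous density supported on $[0,b]$ has $\mathcal E\le C/b^3$.*
2. *If $p=\mu*\gamma_t$ with $\mu$ on $[0,b]$ and $0<t\le1$, then $\mathsf H(p,p^\circ)\le Cb^2\mathcal E(p)$. In particular, $\mathcal E(p)\ge0$.*
3. *If also $t\ge1/4$ and $\mathcal E(p)\le K'/b^3$, then $\mathsf P(p)\le C'b^2$ for $b\ge b'$, where $C'$ and $b'$ depend only on $K,K'$.*

*For $\lambda=0$, one can take $\Lambda=2\pi^2/(b+20)^2$.*

*Proof.* Let $\Lambda$ be the lowest Dirichlet eigenvalue of $-2\,d^2/dx^2+\lambda x$ on $(-10,b+10)$. Let $\varphi>0$ be its eigenfunction, with $\int\varphi^2=1$. Let $d(x)$ be the distance to the ends of this interval.

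After rescaling to $(0,1)$, the slope of the potential ranges over a compact set. The eigenfunction depends continuously on this slope in $C^1$, and its derivative at each end is nonzero. Hence, uniformly in $\lambda$ and large $b$,

$$|\Lambda|\le C/b^2,\qquad c\,d^2/b^3\le\varphi^2\le C\,d^2/b^3,$$

and $|\varphi'/\varphi|\le2/d=1/4$ at the endpoints of $I=[-2,b+2]$.

Map the density $\varphi^2$ affinely onto $[0,b]$. This multiplies its Fisher information, which is $O(b^{-2})$, by $(1+20/b)^2$. It moves the mean by at most $10$. This proves part 1.

For part 2, put $f=\sqrt p$, and put $u=f/\varphi$ on $I$. The eigenvalue equation gives

$$\int_I\big(2f'^2+(\lambda x-\Lambda)f^2\big)=2\int_I\varphi^2u'^2+2\Big[f^2\frac{\varphi'}\varphi\Big]_{-2}^{b+2}.$$

The boundary term is at least $-\frac12(f(-2)^2+f(b+2)^2)$.

On $I^c$, let $d_0=\mathrm{dist}(x,[0,b])\ge2$. By (6), $|f'|\ge d_0f/2\ge f$. One copy of $\int_{I^c}f'^2$ is therefore at least $\int_{I^c}f|f'|$, which cancels the boundary term. The other copy is at least $\int_{I^c}d_0^2f^2/4$. For large $b$, we also have $\lambda x-\Lambda\ge-d_0^2/8$ on $I^c$. Since $\mathsf J(p)=4\int f'^2$, we conclude that

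$$\mathcal E(p)\ge2\int_I\varphi^2u'^2+\frac12\int_{I^c}p.$$

Put $u_0=u(b/2)$. For $x\in I$, Cauchy–Schwarz gives

$$|u(x)-u_0|^2\le\mathcal E(p)\Big|\int_x^{b/2}\varphi^{-2}\Big|\le\frac{Cb^3\mathcal E(p)}{d(x)}. \tag{12}$$

Multiplying by $\varphi^2$, integrating, and adding the mass of $I^c$, we get

$$\|f-u_0\varphi1_I\|_2^2\le Cb^2\mathcal E(p). \tag{13}$$

Since $\|f\|_2=1$, normalizing $u_0\varphi1_I$ at most doubles this distance. Part 2 follows with $p^\circ$ proportional to $\varphi^21_I$.

For part 3, constants may also depend on $K'$. By (13), $|u_0-1|\le1/4$ for large $b$. By (12), $u\le C$ on $I$, and $u\ge1/2$ wherever $d\ge d_1$, for a constant $d_1$.

Suppose $x\in I$ and $d(x)<d_1$. Let $x_1$ be the nearest point with $d(x_1)=d_1$. By (6), $\log p(x)+2x^2$ is convex, so

$$p(x)\ge e^{-4d_1^2}\,\frac{p(x_1)^2}{p(2x_1-x)}\ge\frac c{b^3}.$$

Thus $p$ is comparable to $d^2/b^3$ on all of $I$. In Lemma 1, this gives $M(x)\le C(d^3/b^3)(b^3/d)\le Cb^2$. ∎

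## III. Sum-Rate Capacity with Noisy Interference

**Theorem 1.** *For every $\rho\ge1$ there is $c_\rho>0$ such that every $\rho$-regular IM/DD IC with $gB^2\le c_\rho$ has*

$$\mathsf C_{\rm sum}=\max\big[\mathsf I(X_1;Y_1|Q)+\mathsf I(X_2;Y_2|Q)\big].$$

*The maximum is over inputs that are independent given $Q$ and satisfy the peak and average constraints. It is attained with finitely supported inputs and at most three values of $Q$. For the symmetric IC, the condition is $g(1+g\mathsf A/\sigma)^2\le c_{1/\alpha}$.*

*Proof.* Achievability is (3). The rest of the proof occupies Secs. III-A to III-E. Sec. III-A treats the single-letter problem. Sec. III-B writes the rate of a code as a single-letter term plus a correction caused by memory. Secs. III-C and III-D bound the gain and the loss from memory, and Sec. III-E compares them. All constants depend only on $\rho$.

### A. The Single-Letter Problem

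The function $F$ is weakly continuous on a compact connected set. By the Fenchel–Eggleston theorem, $\Phi(e)$ is attained with at most three values of $Q$.

The function $\Phi$ is concave and nondecreasing, so it has a supergradient $(\lambda_1,\lambda_2)\ge0$ at $e$. Hence every pair of input laws has a nonnegative *deficit*

$$\Delta=\Phi(e)+\sum_i\lambda_i(\mathbb EX_i-e_i)-F(P_1,P_2)\ge0. \tag{14}$$

Each pair used by an optimal time-sharing has $\Delta=0$, and so minimizes $\Delta$.

To see that such a pair has finite supports, we argue as in [21]. Let $q_1,q_2,p_1$ be the densities of $Y_1,Y_2,T_1$. Varying $P_1$ shows that it is supported on the maximizers in $[0,B_1]$ of

$$-\mathbb E\log q_1(x+g_1T_2)-\mathbb E\log q_2\big(X_2+g_2(x+Z)\big)+\mathbb E\log p_1(x+Z)-\lambda_1x.$$

This function is real analytic on $\mathbb R$. It is not constant, because it grows like $x^2/(2g_1^2)$. It therefore has finitely many maximizers in $[0,B_1]$. The same holds for $P_2$.

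### B. The Effect of Memory

Take any code of length $n$. By Fano's inequality, it suffices to bound (2). For each time $k$, define

$$G_{1,k}=(Y_1^{k-1},\,T_{1,k+1}^n),\qquad G_{2,k}=(T_2^{k-1},\,Y_{2,k+1}^n).$$

The two users are deliberately scanned in opposite directions. Telescoping gives

$$\mathsf h(Y_i^n)-\mathsf h(T_i^n)=\sum_{k=1}^n\big[\mathsf h(Y_{i,k}|G_{i,k})-\mathsf h(T_{i,k}|G_{i,k})\big].$$

Fix $k$, drop this index, and let $P_1,P_2$ be the input laws at time $k$. The contribution of this time to the sum in (2) is

$$\Theta=F(P_1,P_2)-\sum_{i=1}^2\big[\mathsf I(G_i;Y_i)-\mathsf I(G_i;T_i)\big]. \tag{15}$$

The noises at time $k$ are independent of $(X_1,X_2,G_1,G_2)$. Let $p_{i,t}=P_i*\gamma_t$, and let $p^G_{i,t}$ be the conditional density of $X_i+\sqrt tZ$ given $G_i$. We measure the memory of encoder $i$ in two ways:

$$H_i=\mathbb E\,\mathsf H(p^G_{i,1},p_{i,1}),\qquad S_i=\mathsf I(G_i;X_i+Z/\sqrt2)-\mathsf I(G_i;T_i).$$

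By (4),

$$S_i=\frac12\int_{1/2}^1\mathbb E\,\mathsf J(p^G_{i,t}\|p_{i,t})\,dt=\frac12\int_{1/2}^1\big[\mathbb E\,\mathsf J(p^G_{i,t})-\mathsf J(p_{i,t})\big]dt\ge0. \tag{16}$$

### C. The Gain from Memory

We claim that

$$\mathsf I(G_i;Y_i)-\mathsf I(G_i;T_i)\ge S_i-C(gB)^2H_j. \tag{17}$$

Take $i=1$. Let $p=p_{2,1}$, and let $\tilde p$ be the conditional density of $T_2$ given $(G_1,X_1)$.

The pair $(G_1,X_1)$ is a function of $T_2^{k-1}$ and $(X_1^n,Z_1^n)$, and the latter is independent of $(X_2^n,Z_2^n)$. So $T_2-T_2^{k-1}-(G_1,X_1)$ is a Markov chain. Moreover, $T_2^{k-1}$ is a part of $G_2$. Convexity of $\mathsf H$ therefore gives

$$\mathbb E\,\mathsf H(\tilde p,p)\le H_2. \tag{18}$$

For $i=2$, the same argument uses $T_{1,k+1}^n$, which is a part of $G_1$.

Let $s$ be as in Lemma 3. Let $\pi$ and $\tilde\pi$ be the densities of $g_1T+\sqrt sZ$ for $T\sim p$ and $T\sim\tilde p$, respectively. Then

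$$\tilde\pi(y)-\pi(y)=\int\big[\gamma_s(y-g_1\tau)-\pi(y)\big]\,(\tilde p-p)(\tau)\,d\tau.$$

Factor $\tilde p-p=(\sqrt{\tilde p}-\sqrt p)(\sqrt{\tilde p}+\sqrt p)$. Cauchy–Schwarz, followed by convexity of $\chi^2$ in its second argument, gives

$$\begin{aligned}\chi^2(\tilde\pi\|\pi)&\le2\,\mathsf H(\tilde p,p)\iint\big(e^{g_1^2(\tau-\tau')^2/s}-1\big)(\tilde p+p)(\tau)\,p(\tau')\,d\tau\,d\tau'\\&\le C(gB)^2\,\mathsf H(\tilde p,p).\end{aligned} \tag{19}$$

The last step holds because $gB$ is small, and $\tau-\tau'$ is a variable bounded by $B$ plus an $\mathcal N(0,2)$ variable. Lemma 1, after rescaling, also gives $\mathsf P(\pi)\le C$.

Now condition on $G_1$. Apply (7) with $\tau=s$, $X=X_1$, $N'=g_1T_2+\sqrt sZ$, and $X_0\sim P_1$. Then apply Lemma 3 with $\omega=gB$, taking $\nu$ to be the unconditional law of $g_1T_2$. Its hypothesis holds because $\omega B=gB^2$ is small. Averaging over $G_1$ and using (18) and (19), we get

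$$\mathsf I(G_1;Y_1)\ge\mathsf I(G_1;Y_1+\sqrt sZ)\ge\mathsf I(G_1;X_1+Z/\sqrt2)-C(gB)^2H_2.$$

This is (17).

### D. The Loss from Memory

We claim that

$$H_i\le CB^2(S_i+\Delta). \tag{20}$$

For mixtures $q,p$ we have $\mathsf H(q,p)\le2\,\mathrm{Var}_p\sqrt{q/p}\le\frac12\mathsf P(p)\,\mathsf J(q\|p)$. Also, $\mathsf H$ decreases under convolution. Hence (16) gives

$$H_i\le2S_i\sup_{1/2\le t\le1}\mathsf P(p_{i,t}). \tag{21}$$

By Lemma 1, this proves (20) when $B$ is at most any given constant. We may therefore assume that $B$ is large. By regularity, $B_i$ and $e_i$ are then comparable to $B$.

*1) An upper bound on $F$.* Apply Corollary 1 to $\sqrt B\,Y_i$, with $r=gB^{3/2}$ and $v=g_i^2B$. Since $r^6=(gB^2)^6/B^3$, we get $\mathsf h(Y_i)\le\mathsf h(p_{i,1/B})+C/B^3$. By (4), all input laws satisfy

$$F(P_1,P_2)\le-\frac12\sum_i\int_{1/B}^1\mathsf J(p_{i,t})\,dt+\frac C{B^3}. \tag{22}$$

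*2) The multipliers.* By (22), $\Phi(e)\le C/B^3$. By (5) with cosine densities on $[0,e_i]$, $\Phi(e/2)\ge-C/B^2$. The supergradient inequality $\Phi(e/2)\le\Phi(e)-\frac12\sum\lambda_ie_i$ then gives $\lambda_i\le C/B^3$.

So Lemma 4 applies with $b=B_i$ and $\lambda=\lambda_i$. Denote its objects by $\Lambda_i$, $\mathcal E_i$ and $p_i^\circ$.

*3) The deficit controls $\mathcal E_i$.* Insert the densities of Lemma 4(1) into (5) and (14). This gives

$$\Phi(e)-\sum_i\lambda_ie_i\ge-\Lambda_1-\Lambda_2-C/B^3.$$

Combine this with (14) and (22). The mean of $p_{i,t}$ is $\mathbb EX_i$, and $|\lambda_i\mathbb EX_i-\Lambda_i|\le C/B^2$. We obtain

$$\sum_i\int_{1/B}^1\mathcal E_i(p_{i,t})\,dt\le\Delta+\frac C{B^3}. \tag{23}$$

The integrands are nonnegative by Lemma 4(2).

*4) The case $\Delta\le B^{-3}$.* By (23), some $t\in[1/4,1/2]$ has $\mathcal E_i(p_{i,t})\le C/B^3$. Lemma 4(3) gives $\mathsf P(p_{i,t})\le CB^2$. By (4), such a bound then holds throughout $[1/2,1]$. Now (21) gives (20).

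*5) The case $\Delta>B^{-3}$.* Compare both $p^G_{i,t}$ and $p_{i,t}$ with $p_i^\circ$, using Lemma 4(2). For every $t\le1$,

$$H_i\le CB^2\big[\mathbb E\,\mathcal E_i(p^G_{i,t})+\mathcal E_i(p_{i,t})\big].$$

The bracket equals $2\mathcal E_i(p_{i,t})+\frac12[\mathbb E\,\mathsf J(p^G_{i,t})-\mathsf J(p_{i,t})]$. Integrate over $[1/2,1]$ and use (16) and (23). We get $H_i\le CB^2(S_i+\Delta+B^{-3})$, which gives (20).

### E. Completing the Converse

Insert (17) and (20) into (15):

$$\Theta\le F(P_1,P_2)-(S_1+S_2)+C(gB^2)^2(S_1+S_2+\Delta).$$

Choose $c_\rho$ so that $Cc_\rho^2\le1$. Then

$$\Theta\le F(P_1,P_2)+\Delta=\Phi(e)+\sum_i\lambda_i(\mathbb EX_i-e_i).$$

By the average intensity constraints, the last sum has a nonpositive average over time. Hence (2) is at most $n(L+\Phi(e))$, and $\mathsf C_{\rm sum}\le\mathsf R_{\rm TIN}$. This proves Theorem 1. ∎

## IV. Sharpness and Asymptotic Analysis

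In this section the IC is symmetric. Write

$$b=g\mathsf A/\sigma,\qquad\omega=gb=g^2\mathsf A/\sigma,\qquad\beta=\min(2\alpha,1),\qquad L=2\log(1/g).$$

### A. A Line-Coded Inner Bound

Over a block, user 1 keeps its total intensity constant. User 2 adds to all of its symbols a common offset that carries information. Receiver 2 can read this offset without interference. The offset also leaves untouched the subspace in which user 1 signals.

**Theorem 2.** *If $\beta^2gb^2\ge400$ and $\omega\le1$, then*

$$L+\frac{\beta^2\omega^2}{600}\le\mathsf C_{\rm sum}\le L+\omega^2.$$

*The lower bound is achieved by TIN over blocks of $m=\lceil8\pi e^2/(\beta\omega)^2\rceil$ symbols.*

*Proof.* Put $a=\beta b$. Let $V,V'\in\mathbb R^m$ have independent entries with the cosine density on $[-a/4,a/4]$. Let $\xi$ be independent of them and uniform on the same interval. Let $\mathbf 1$ be the all-ones vector, $\mathbf u=\mathbf 1/\sqrt m$, and $\Pi$ the orthogonal projection onto $\mathbf u^\perp$. Use the inputs

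$$X_1=\tfrac a2\mathbf 1+\Pi V,\qquad X_2=\big(\tfrac a2+\xi\big)\mathbf 1+V'.$$

All entries lie in $[0,a]$ and have mean $a/2\le\alpha b$. Put $\varepsilon=8\pi^2m/a^2$, so that

$$\mathsf I(Z;V+Z)=\mathsf h(V+Z)-\mathsf h(V)\le\varepsilon.$$

For user 2, data processing gives

$$\mathsf h(Y_2)-\mathsf h(T_2)\ge\mathsf h(X_2)-\mathsf h(X_2+Z)=-\mathsf I(Z;X_2+Z)\ge-\varepsilon.$$

For user 1, take the entropy of $\Pi V$ on $\mathbf u^\perp$. Data processing again gives

$$\mathsf h(T_1)\le\mathsf h(\Pi V)+\varepsilon+\tfrac12\log(2\pi e).$$

The component $\mathbf u^{\mathsf T}Y_1$ is a function of $T_2$. It equals $g\sqrt m\,\xi$ plus an independent variable. Therefore

$$\mathsf h(Y_1)\ge\mathsf h(\mathbf u^{\mathsf T}Y_1)+\mathsf h(\Pi Y_1|T_2)\ge\log\frac{ga\sqrt m}2+\mathsf h(\Pi V).$$

By (2), the sum-rate per symbol is at least

$$L+\frac1{2m}\log\frac{(ga)^2m}{8\pi e}-\frac{16\pi^2}{a^2}\ \ge\ L+\frac{(ga)^2}{374}-\frac{158\,(ga)^2}{400^2}\ \ge\ L+\frac{(ga)^2}{600}.$$

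Here we used $m\le187/(ga)^2$ and $ga^2\ge400$. Since $ga=\beta\omega$, this is the lower bound.

The upper bound is the genie bound of [4]. For any code,

$$\mathsf h(Y_i^n)-\mathsf h(T_i^n)=\mathsf h(Y_i^n|T_i^n)-\mathsf h(T_i^n|Y_i^n)\le\mathsf h(gT_j^n-Z_i^n)-\mathsf h(Z_i^n).$$

The right side is at most $\frac n2\log(1+g^2+\omega^2/4)$. The hypotheses imply $b\ge400$, so $g^2+\omega^2/4\le\omega^2$. Now use (2). ∎

### B. Suboptimality of the Han–Kobayashi Scheme

Let $\mathsf R^{(n)}_{\rm HK}$ be the supremum of the sum-rate per symbol in the HK region of the $n$-fold channel. We allow arbitrary input laws, auxiliary variables and time-sharing. The usual HK region is the case $n=1$.

**Theorem 3.** *There is an absolute constant $c>0$ such that, if $\beta^2gb^2\ge400$ and $1\le n\le c\beta/\omega^2$, then*

$$\mathsf R^{(n)}_{\rm HK}\le\mathsf C_{\rm sum}-\frac{\beta^2\omega^2}{1200}.$$

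*Proof.* By the description of the HK region in [22], every rate pair in it satisfies

$$n(\mathsf R_1+\mathsf R_2)\le\mathsf I(X_1^n,U_2;Y_1^n|U_1,Q)+\mathsf I(X_2^n,U_1;Y_2^n|U_2,Q),$$

for some $(U_1,X_1^n)$ and $(U_2,X_2^n)$ that are independent given $Q$. By (1), the right side equals

$$nL+\sum_i\big[\mathsf h(Y_i^n|U_i,Q)-\mathsf h(T_i^n|U_i,Q)\big].$$

Given $(U_i,Q)$, the inputs are independent. Apply Corollary 1 with $W=gX_j^n$, $r=\omega\sqrt n$ and $v=g^2$. Its hypotheses hold when $c$ is small. We get

$$\mathsf R^{(n)}_{\rm HK}\le L+Cn^2\omega^6\le L+Cc^2\beta^2\omega^2.$$

Choose $c$ with $Cc^2\le1/1200$, and apply Theorem 2. ∎

**Remark 1.** For fixed $\alpha$, Theorem 2 uses on the order of $\omega^{-2}$ letters. Theorem 3 shows that every HK scheme reaching the same rate needs this order of letters.

### C. High-SNR Behavior

**Corollary 2.** *Fix $\alpha$ and $\delta$, let $g=(\mathsf A/\sigma)^{\delta-1}$, and let $\mathsf A/\sigma$ be sufficiently large.*

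1. *If $0<\delta<1/3$, then $\mathsf C_{\rm sum}=\mathsf R_{\rm TIN}$. If also $\alpha\ge1/2$, then*
$$\mathsf C_{\rm sum}=2\log\frac1g-\frac{4\pi^2\sigma^2}{g^2\mathsf A^2}+O\Big(\frac{\sigma^3}{g^3\mathsf A^3}\Big).$$
2. *If $1/3<\delta<1/2$, then $\mathsf C_{\rm sum}-2\log(1/g)$ is positive and of exact order $g^4\mathsf A^2/\sigma^2$. Moreover, $\mathsf R^{(n)}_{\rm HK}<\mathsf C_{\rm sum}$ for all $n\le c\beta(\mathsf A/\sigma)^{2-4\delta}$.*

*Proof.* We have $gb^2=(\mathsf A/\sigma)^{3\delta-1}$ and $\omega=(\mathsf A/\sigma)^{2\delta-1}$. So Theorems 1–3 give everything except the expansion in part 1.

For $\alpha\ge1/2$, cosine densities on $[0,b]$ are admissible, and (5) gives $\Phi(e)\ge-4\pi^2/b^2$. In the other direction, (22) and Lemma 4(2) with $\lambda=0$ give

$$\Phi(e)\le-\Big(1-\frac1B\Big)\frac{4\pi^2}{(b+20)^2}+\frac C{B^3}=-\frac{4\pi^2}{b^2}+O(b^{-3}).\qquad∎$$

## V. Conclusion

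We obtained a single-letter formula for the sum-rate capacity of the IM/DD IC with noisy interference, and showed that TIN with finite constellations achieves it. For the symmetric channel with weak interference, the range of validity of this formula is determined up to a constant factor in $g^3\mathsf A^2/\sigma^2$. Beyond that range, long line codes outperform the HK scheme. The weak interference regime thus contains a transition at $\delta=1/3$ that the generalized degrees of freedom do not reveal.

The exact constant at the transition, the exact sum-rate capacity beyond it, and the rest of the boundary of the capacity region are not determined here.

## References

[1] A. Lapidoth, S. M. Moser, and M. A. Wigger, "On the capacity of free-space optical intensity channels," *IEEE Trans. Inf. Theory*, 2009.

[2] Z. Zhang and A. Chaaban, "Capacity bounds for the two-user IM/DD interference channel," arXiv:2207.01131, 2022.

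[3] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, 1981.

[4] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[5] V. Ramachandran, "Capacity bounds for optical interference channels subject to average power constraints," arXiv:2610.19715, 2026.

[6] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, 2009.

[7] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, 2009.

[8] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, 2009.

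[9] S. Liu, C. Nair, and L. Xia, "Interference channels with very weak interference," *Proc. IEEE ISIT*, 2014.

[10] A. Gohari, C. Nair, and J. Zhao, "On the capacity region of some classes of interference channels," *Proc. IEEE ISIT*, 2024.

[11] X. Qu, L. Fan, J. Chen, J. Wang, and Z. Dong, "Local stability of treating interference as noise: An explicit sum-capacity guarantee," arXiv:2611.35489, 2026.

[12] C. Nair, L. Xia, and M. Yazdanpanah, "Sub-optimality of the Han–Kobayashi achievable region for interference channels," *Proc. IEEE ISIT*, 2015.

[13] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, 1978.

[14] A. Makur and Y. Polyanskiy, "Comparison of channels: Criteria for domination by a symmetric channel," *IEEE Trans. Inf. Theory*, 2018.

[15] P. J. Bickel, "Minimax estimation of the mean of a normal distribution when the parameter space is restricted," *Ann. Statist.*, 1981.

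[16] F. Otto and C. Villani, "Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality," *J. Funct. Anal.*, 2000.

[17] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[18] M. H. M. Costa, "Noisebergs in Z Gaussian interference channels," *Proc. Information Theory and Applications Workshop*, 2011.

[19] B. Muckenhoupt, "Hardy's inequality with weights," *Studia Math.*, 1972.

[20] B. Ya. Levin, *Lectures on Entire Functions*. American Mathematical Society, 1996.

[21] J. G. Smith, "The information capacity of amplitude- and variance-constrained scalar Gaussian channels," *Inf. Control*, 1971.

[22] H.-F. Chong, M. Motani, H. K. Garg, and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, 2008.
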